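\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\def\e{\varepsilon}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\Rep{\mathsf{Rep}}
\def\id{\operatorname{id}}
\def\Id{\operatorname{Id}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\rk{\operatorname{rk}}
\def\rad{\operatorname{rad}}
\def\diag{\operatorname{diag}}
\def\la{\langle}
\def\ra{\rangle}
\def\pd{\boldsymbol}
\def\hit{\rightharpoonup}
\def\pams{partially admissible mapping system}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quasi-Hopf algebras from arbitrary dual tensor categories]{Quasi-Hopf algebras reconstructed from arbitrary dual tensor categories to finite-dimensional quasi-Hopf algebras}
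\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional quasi-Hopf algebra over any field, and let $\M$ be an indecomposable exact $\Rep(H)$-module category. We decide when the dual tensor category $\Rep(H)^\ast_\M$ is the representation category of a quasi-Hopf algebra. When it is, we construct that algebra, with all its operations, as a corner of a smash product. Li's partial duals of Hopf algebras along coideal subalgebras are a special case. As applications:
1) We determine the fields over which the reconstruction is always possible. They are those over which every finite-dimensional division algebra is commutative.
2) We give the antipode of every partial dual, and disprove Li's conjecture that its distinguished elements are always invertible.
3) We show that these elements can always be made invertible by a gauge transformation, and, if the field is large enough, by a change of the \pams.
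\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds and motivation}

Let $H$ be a finite-dimensional quasi-Hopf algebra over a field $\k$, and let $\M$ be an indecomposable exact left module category over $\Rep(H)$. The right exact module endofunctors of $\M$ form the \textit{dual tensor category} $\Rep(H)^\ast_\M$ of \cite{EO04}. The reconstruction problem asks for a quasi-Hopf algebra whose representation category is $\Rep(H)^\ast_\M$.

Li \cite[Theorem 1.1]{Li23} solved it when $H$ is a Hopf algebra and $\M=\Rep(B)$ for a left coideal subalgebra $B\subseteq H$. The answer is the smash product $(H/B^+H)^\ast\#B$, called a \textit{left partial dual} of $H$. Its operations are expressed through a \textit{\pams} $(\zeta,\gamma^\ast)$. This theorem has three limitations:
\begin{itemize}
\item Not every module category comes from a coideal subalgebra (Example \ref{ex:A6}).
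\item The output is a quasi-Hopf algebra while the input must be a Hopf algebra, so in general the construction cannot be repeated.
\item The antipode is written down only when a certain element $\pd{\upsilon}$ is invertible. It is conjectured at the end of \cite[Subsection 4.4]{Li23} that this is always so.
\end{itemize}
This paper removes the first two limitations and settles the conjecture.

\subsection{The main results}

Every $\M$ as above is $\Rep(A)$ for an $H$-simple left $H$-comodule algebra $A$ (Proposition \ref{prop:rank}). We call $A$ \textit{central simple} if in addition the unit object of the dual category has only scalar endomorphisms. This extra condition is automatic over algebraically closed fields, and it is necessary for the reconstruction over any field. Each object $G$ of the dual category multiplies all dimensions by a fixed integer, its \textit{rank} $\rk G$.

\begin{theorem}\label{thm:1}
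Let $H$ be a finite-dimensional quasi-Hopf algebra over an arbitrary field, and let $A$ be a central simple left $H$-comodule algebra. Take any $A$-module $V$ of dimension $d>0$, and form the smash product $E=\Hom_A(H\otimes V,V)\#A$.
\begin{itemize}
\item[(1)] The following are equivalent:
\begin{itemize}
\item[(a)] $\Rep(H)^\ast_{\Rep(A)}$ is tensor equivalent to the representation category of a finite-dimensional quasi-Hopf algebra;
\item[(b)] $E$ is a $d\times d$ matrix algebra over some algebra;
\item[(c)] $\dim\End(G)$ divides $\rk G$ for each simple object $G$ of $\Rep(H)^\ast_{\Rep(A)}$.
\end{itemize}
\item[(2)] In this case, let $e\in E$ be a diagonal matrix unit. Then $K=eEe$ is a quasi-Hopf algebra of dimension $\dim H$, with the operations given in Theorem \ref{thm:structure}, and
$$\Rep(H)^\ast_{\Rep(A)}\approx\Rep(K)$$
as tensor categories.
\item[(3)] The conditions hold if the dimensions of the $A$-modules have greatest common divisor $1$. In particular they hold for every left coideal subalgebra $B$ of the quasi-Hopf algebra $H$ (Definition \ref{def:coideal}), and then one can take $K=(H/B^+H)^\ast\#B$.
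\end{itemize}
\end{theorem}

For a coideal subalgebra of a Hopf algebra we recover exactly the operations of \cite{Li23} (Proposition \ref{prop:Li}). In general the conditions in (1) can fail, already for the real group algebra of the cyclic group of order $4$. The next result says exactly over which fields they can fail.

\begin{theorem}\label{thm:2}
The following are equivalent for a field $\k$:
\begin{itemize}
\item[(1)] The conditions of Theorem \ref{thm:1}(1) hold for all $H$ and $A$ over $\k$;
\item[(2)] They hold whenever $H$ is a cocommutative Hopf algebra over $\k$ and $A$ has trivial reassociator;
\item[(3)] Every finite-dimensional division algebra over $\k$ is commutative.
\end{itemize}
\end{theorem}

So the construction applies to every $H$ and every $A$ over algebraically closed fields and over finite fields. Our last result concerns the antipode.

\begin{theorem}\label{thm:3}
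Let $H$ be a Hopf algebra of dimension $n$ with a left coideal subalgebra $B$.
\begin{itemize}
\item[(1)] For every \pams, an antipode of the left partial dual is given by (\ref{eqn:Liantipode}), whether or not $\pd{\upsilon}$ is invertible.
\item[(2)] Li's conjecture is false over every field: $\pd{\upsilon}$ can be a zero divisor for $H=\k S_3$.
\item[(3)] If $\k$ has more than $n(n+1)$ elements, then $\pd{\upsilon}$ is invertible for some \pams.
\end{itemize}
Moreover, over every field, the quasi-Hopf structure in Theorem \ref{thm:1}(2) can be chosen with invertible distinguished elements $\pd{\alpha}$ and $\pd{\beta}$.
\end{theorem}

We do not know whether (3) holds over the remaining small finite fields.

\subsection{Relation to earlier work}

Over an algebraically closed field, the mere existence of some quasi-Hopf algebra in Theorem \ref{thm:1} is known. Integral finite tensor categories come from quasi-Hopf algebras \cite[Proposition 2.6]{EO04}, and the results of that paper imply that integrality passes to dual categories; see \cite[Theorem 8.35]{ENO05} for fusion categories. What Theorem \ref{thm:1} adds is the description of the algebra and its operations, and the criterion over arbitrary fields. Explicit constructions were given in special cases by Schauenburg \cite{Sch02}, Natale \cite{Nat05} and Li \cite{Li23}. The sequel \cite{Li26} treats the case of trivial associator in braided categories.

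Several of our tools are borrowed. The argument by a maximal ratio in Lemma \ref{lem:ratio} adapts an idea of Skryabin \cite{Skr07}; exactness of simple algebras in any finite tensor category is proved in \cite{CST25}. The smash product is that of \cite{BPV06}. The passage from a functor to a quasi-Hopf algebra follows Majid \cite{Maj95}, and obtaining the antipode from a dimension count follows Schauenburg \cite{Sch04}. Brauer classes attached to forms of tensor categories are studied in \cite{EG12,San24,Gal26}. For groups, Natale \cite{Nat05}, following Y.~Zhu, builds an antipode from a common transversal of the left and right cosets. Our counterexample uses a transversal which is only one-sided.

\subsection{Organization of the paper}

Section \ref{sec:2} treats simple comodule algebras and ranks. The construction is stated and proved in Section \ref{sec:3}, which gives Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section \ref{sec:4}, and Theorem \ref{thm:3} in Section \ref{sec:5}.

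\section{Simple comodule algebras and ranks of module functors}\label{sec:2}

Algebras and modules are finite-dimensional over $\k$, functors are $\k$-linear, and summation signs are omitted in Sweedler notation. We refer to \cite{Dri89} for quasi-Hopf algebras and to \cite{EGNO15} for module categories.

\subsection{Preliminaries: Comodule algebras and internal Homs}

Fix a quasi-Hopf algebra $H$ and put $\C=\Rep(H)$. A \textit{left $H$-comodule algebra} \cite{HN99} is an algebra $A\neq0$ with an algebra map and an invertible element
$$\lambda:A\to H\otimes A,\quad a\mapsto a_{(-1)}\otimes a_{(0)},\qquad \Psi=\psi^1\otimes\psi^2\otimes\psi^3\in H\otimes H\otimes A,$$
which make $\Rep(A)$ a left $\C$-module category with trivial unit constraints. Here $A$ acts on $X\otimes W$ through $\lambda$, and the \textit{reassociator} $\Psi$ gives the constraint $(X\otimes X')\otimes W\to X\otimes(X'\otimes W)$. We write $\Psi^{-1}=\bar\psi^1\otimes\bar\psi^2\otimes\bar\psi^3$.

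Let $\D=\Rep(H)^\ast_{\Rep(A)}$ be the category of right exact module endofunctors of $\Rep(A)$. As in \cite{Li23}, its tensor product is
$$G'\otimes G:=G\circ G'.$$
The structure isomorphism of a module functor is written $t_{X,W}:X\otimes G(W)\to G(X\otimes W)$. Since $\C$ is rigid, an adjoint of a module functor is a module functor, and the unit and counit are morphisms of module functors \cite[Section 3.3]{EO04}. This is formal and holds over any field.

The right adjoint of the module functor $-\otimes V:\C\to\Rep(A)$ is the internal Hom
$$[V,W]:=\Hom_A(H\otimes V,W),\qquad (h\hit r)(x\otimes v)=r(xh\otimes v),$$
with evaluation $r\otimes v\mapsto r(1\otimes v)$. In particular $[V,X\otimes W]\cong X\otimes[V,W]$.

\begin{definition}
An ideal $I\subseteq A$ is costable if $\lambda(I)\subseteq H\otimes I$. We call $A$ $H$-simple if $0$ and $A$ are its only costable ideals. We call $A$ central simple if, in addition, every central $c\in A$ with $\lambda(c)=1\otimes c$ is a scalar.
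\end{definition}

These central elements $c$ are exactly the endomorphisms of the unit object $\Id\in\D$.

\begin{lemma}\label{lem:simple}
\begin{itemize}
\item[(1)] $A$ is $H$-simple if and only if $H\otimes W$ is a faithful $A$-module for all $W\neq0$.
\item[(2)] A central simple comodule algebra remains so under any field extension.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The annihilator of $H\otimes N$ is $\lambda^{-1}(H\otimes\operatorname{Ann}N)$. The ideal $I=\operatorname{Ann}(H\otimes W)$ kills $H\otimes(H\otimes W)\cong(H\otimes H)\otimes W$, which is a quotient of a power of $H\otimes W$. So $I$ is costable, and it is proper if $W\neq0$. Conversely, a proper costable ideal $I$ kills $H\otimes(A/I)$.

(2) Consider the subalgebra of $\End_\k(A)$ generated by the left and right multiplications and the operators $(\varphi\otimes\id)\lambda$, $\varphi\in H^\ast$. Its invariant subspaces are the costable ideals, and its commutant consists of the elements $c$ above. By the density theorem, $A$ is central simple if and only if this subalgebra is all of $\End_\k(A)$. That condition is preserved by field extensions.
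\end{proof}

\subsection{The rank of a module functor}

\begin{lemma}\label{lem:ratio}
Let $G$ be a left or right exact functor from $\Rep(A)$ to finite-dimensional vector spaces, such that $\dim G(X\otimes W)=\dim X\cdot\dim G(W)$ for all $X$ and $W$. Let $\rho$ be the maximum of $\dim G(W)/\dim W$ over the simple modules, and put
$$\mathcal N=\{W\mid\dim G(W)=\rho\dim W\}.$$
Then $\mathcal N$ is closed under finite direct sums, subquotients and the functors $X\otimes-$. If $H\otimes W$ is faithful for some $W\in\mathcal N$, then $\mathcal N=\Rep(A)$ and $G$ is exact.
\end{lemma}

\begin{proof}
For an exact sequence $0\to W'\to W\to W''\to0$ we have $\dim G(W)\le\dim G(W')+\dim G(W'')$. Hence $\dim G(W)\le\rho\dim W$ for all $W$, and equality for $W$ forces equality for $W'$ and $W''$. Closure under sums and under $X\otimes-$ is clear. Every module is a subquotient of a power of any faithful module, which gives $\mathcal N=\Rep(A)$. Then $\dim G$ is additive on exact sequences, so $G$ is exact.
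\end{proof}

\begin{proposition}\label{prop:rank}
Let $A$ be $H$-simple.
\begin{itemize}
\item[(1)] Let $G:\Rep(A)\to\Rep(A')$ be a left or right exact module functor, where $A'$ is any comodule algebra. Then $G$ is exact, and $\rk G:=\dim G(W)/\dim W$ is independent of $W\neq0$.
\item[(2)] $\dim[V,W]=\dim H\cdot\dim V\cdot\dim W/\dim A$.
\item[(3)] $\D$ is abelian and rigid. On $\D$ the rank is integer-valued, additive and multiplicative. The left dual $G^\vee$ has the same rank as $G$.
\item[(4)] $\Rep(A)$ is an indecomposable exact module category. Every finite indecomposable exact $\C$-module category is of this form.
\end{itemize}
\end{proposition}

\begin{proof}
(1) follows from Lemmas \ref{lem:simple} and \ref{lem:ratio}.

(2) Apply (1) to $[V,-]$, and compute its rank at the module $A^\ast$ using $\Hom_A(N,A^\ast)\cong N^\ast$.

(3) The pointwise cokernel of a morphism in $\D$ is a right exact module functor. The pointwise kernel is a left exact module functor, so it is exact by (1). Hence $\D$ is abelian and the rank is additive. It is clearly multiplicative. The rational number $\rk G$ is an eigenvalue of the integer matrix by which $G$ acts on the Grothendieck group of $\Rep(A)$, so it is an integer.

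Both adjoints of $G$ exist and lie in $\D$ by (1), so $\D$ is rigid. With our convention, $G^\vee$ is the right adjoint $\Hom_A(G(A),-)$. Evaluating at $A^\ast$ gives $\rk G^\vee=\rk G$.

(4) By (1) and (2), $H\otimes V$ is a projective generator for every $V\neq0$. This gives the first claim. For the second (compare \cite{AM07,GM12}), let $\M$ be indecomposable exact. By \cite[Lemma 7.6.6 and Proposition 7.6.7]{EGNO15}, whose proofs work over any field, each simple object of $\M$ is a subquotient of some $X\otimes W$, for any given simple $W$. Since internal Homs in $\M$ are exact, it follows that $H\otimes V$ is a projective generator for every $V\neq0$.

Fix such a $V$. Then $\omega=\Hom(H\otimes V,-)$ identifies $\M$ with $\Rep(A)$, where $A=\End(\omega)$. As $\omega$ underlies the internal Hom, we have natural isomorphisms $\omega(X\otimes W)\cong X\otimes\omega(W)$. They transport the module structure of $\M$ to a comodule algebra structure on $A$. Projective generators are faithful, so $A$ is $H$-simple by Lemma \ref{lem:simple}.
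\end{proof}

\subsection{Coideal subalgebras of quasi-Hopf algebras}

\begin{definition}\label{def:coideal}
A left coideal subalgebra of $H$ is a left $H$-comodule algebra $B$ with an algebra map $\epsilon:B\to\k$ such that $(\id\otimes\epsilon)\lambda:B\to H$ is injective.
\end{definition}

We identify $B$ with its image and put $B^+=\ker\epsilon$. For a Hopf algebra and $\Psi=1$ this is the usual notion. Quasi-Hopf subalgebras are also examples.

\begin{proposition}\label{prop:coideal}
A left coideal subalgebra $B$ is central simple, and $[\k,\k]=(H/B^+H)^\ast$.
\end{proposition}

\begin{proof}
The module $H\otimes\k$ is $H$ with $B$ acting by left multiplication. So it is faithful, and $[\k,\k]=(H/B^+H)^\ast\neq0$. If $[\k,W]\neq0$, then by adjunction $\k$ embeds in $X\otimes W$, where $X$ is a dual of $H$.

Apply Lemma \ref{lem:ratio} to $[\k,-]$. We have $\rho>0$, so the remark just made, applied to a simple module attaining $\rho$, gives $\k\in\mathcal N$. Hence $\mathcal N$ is everything, and $\k$ embeds in $X\otimes W$ for every $W\neq0$. Thus $(H\otimes X)\otimes W$ is faithful, and so is $H\otimes W$. This shows that $B$ is $H$-simple. Finally, $\lambda(c)=1\otimes c$ implies $c=\epsilon(c)1$ by injectivity.
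\end{proof}

\begin{example}\label{ex:A6}\upshape
Let $H=\mathbb CA_6$, and let $A$ be the twisted group algebra of $A_6$ coming from the double cover $SL_2(9)$. It is central simple, and its simple modules have dimensions $4,4,8,8,10,10$. By Proposition \ref{prop:rank}(1), an equivalence of module categories multiplies all dimensions by one constant. Since $4\nmid10$, the module category $\Rep(A)$ is not equivalent to $\Rep(B)$ for any coideal subalgebra $B$.
\end{example}

\section{Quasi-Hopf algebras determined by simple comodule algebras}\label{sec:3}

In this section $A$ is central simple, and $V$ is an $A$-module of dimension $d>0$.

\subsection{The smash product algebra}

For $A$-modules $W$ and $W'$, let $\la W,W'\ra$ be the $A$-module $[W,W']\otimes A$, with elements written $r\#a$. For $r\in[W',W'']$ and $q\in[W,W']$, define $r\bullet q\in[W,W'']$ by
$$(r\bullet q)(h\otimes w)=r\big(\psi^1h_{(1)}\otimes q(\psi^2h_{(2)}\otimes\psi^3w)\big).$$
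Define products $\la W',W''\ra\times\la W,W'\ra\to\la W,W''\ra$ by
\begin{equation}\label{eqn:product}
(r\#a)(q\#b)=\big((\bar\psi^1\hit r)\bullet(\bar\psi^2a_{(-1)}\hit q)\big)\,\#\,\bar\psi^3a_{(0)}b.
\end{equation}
For $G\in\D$ and $u\in G(W)$, put
$$(r\#a)\ast u:=G(r)\big(t_{H,W}(1\otimes au)\big)\in G(W')\qquad(r\#a\in\la W,W'\ra).$$
Finally let $P=\la V,-\ra$, which is an object of $\D$, and let $E=P(V)=\la V,V\ra$.

\begin{proposition}\label{prop:E}
\begin{itemize}
\item[(1)] $(yy')\ast u=y\ast(y'\ast u)$ whenever both sides are defined.
\item[(2)] The map $G(V)\to\Hom_\D(P,G)$, $u\mapsto(y\mapsto y\ast u)$, is bijective. For $G=P$ the operation $\ast$ is the product (\ref{eqn:product}).
\item[(3)] $E$ is an associative algebra of dimension $d^2\dim H$, and $G\mapsto G(V)$ is an equivalence $\D\approx\Rep(E)$ of abelian categories.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Write $r^G(u)=(r\#1)\ast u$. Naturality of $t$ gives $G(r)t(h\otimes u)=(h\hit r)^G(u)$. As $G(q)t$ is $A$-linear,
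$$a\,q^G(u)=(a_{(-1)}\hit q)^G(a_{(0)}u).$$
The axiom of module functors reads $t_{H,H\otimes W}(\id\otimes t_{H,W})=G(\Psi)\,t_{H\otimes H,W}\,\Psi^{-1}$. Evaluate it at $1\otimes1\otimes u$, and use the naturality of $t$ along the maps $H\to H\otimes H$, $h\mapsto\Delta(h)(x\otimes x')$. This gives
$$r^G(q^G(u))=\big((\bar\psi^1\hit r)\bullet(\bar\psi^2\hit q)\big)^G(\bar\psi^3u).$$
The two displayed formulas imply (1).

(2) The functor $P$ is the composite of $[V,-]$ and $-\otimes A$, and $[V,-]$ is right adjoint to $-\otimes V$ as a module functor. Hence
$$\Hom_\D(P,G)\cong\Hom\big(-\otimes A,\;G(-\otimes V)\big)\cong\Hom_A(A,G(V))=G(V),$$
where the middle term consists of morphisms of module functors $\C\to\Rep(A)$. The morphism corresponding to $u$ is
$$[V,W]\otimes A\to[V,W]\otimes G(V)\xrightarrow{\ t\ }G([V,W]\otimes V)\to G(W),$$
and this is $y\mapsto y\ast u$. Let $1\in E$ correspond to $\id_P$. For $G=P$ we get $y\ast y'=y\ast(y'\ast1)=(yy')\ast1=yy'$.

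(3) By (2), $E=\End_\D(P)^{\mathrm{op}}$. The functor $G\mapsto G(V)$ is exact, and it kills no non-zero object because $\dim G(V)=d\rk G$. So objects of $\D$ have finite length and $P$ is a projective generator. The dimension of $E$ is given by Proposition \ref{prop:rank}(2).
\end{proof}

\subsection{The quasi-Hopf structure}\label{sub:structure}

Assume that $E$ is a $d\times d$ matrix algebra, and let $e$ be a diagonal matrix unit. When $d=1$ this is no assumption, and $e=1$. Put
$$K=eEe,\qquad Q=\la V,-\ra e\in\D,\qquad F(G)=e\ast G(V)\cong\Hom_\D(Q,G).$$
By Proposition \ref{prop:E}, $F:\D\to\Rep(K)$ is an equivalence with $F(Q)=K$, and
$$\dim F(G)=\rk G,\qquad\dim K=\dim H.$$
In particular $F(\Id)$ is a line $\k v_0\subseteq V$. Define the algebra map $\pd{\e}:K\to\k$ by $k\ast v_0=\pd{\e}(k)v_0$, and put $K^+=\ker\pd{\e}$.

We need two pieces of notation. For an $A$-linear map $g:W\to W'$ we write $g_\ast(r\#a)=(g\circ r)\#a$. For $y=r\#a\in\la W,W'\ra$ we put
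$$\widehat y=\widehat r\#a\in\la Q(W),Q(W')\ra,\qquad\widehat r(h\otimes p)=\big((h\hit r)\#1\big)p .$$
Thus $\widehat r=Q(r)t_{H,W}$. The structure isomorphism of $G\circ Q$ is the composite of those of $G$ and $Q$. Hence $y$ acts on $(G\circ Q)(W)$ as $\widehat y$ acts on $G(Q(W))$. Therefore
$$M:=F(Q\circ Q)=\widehat e\,\la V,Ee\ra\,e$$
is a $(K,K\otimes K)$-bimodule with
$$k\cdot y=\widehat ky,\qquad y\cdot(k'\otimes k)=\big((p\mapsto pk')_\ast y\big)k .$$
The right action comes from the endomorphisms of the two copies of $Q$, the inner copy being listed first. In the same way $M':=F(Q\circ Q\circ Q)$ is a right $K^{\otimes3}$-module.

To each $z\in M$ we attach two elements of $M'$:
$$z':=(p\mapsto\widehat pz)_\ast z,\qquad z'':=\widehat zz.$$
We call $z$ \textit{normalized} if $(p\mapsto p\ast v_0)_\ast z=e$ and $z\ast v_0=e$. Here $p$ ranges over $Ee$.

\begin{theorem}\label{thm:structure}
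\begin{itemize}
\item[(1)] The right $K\otimes K$-module $M$ is free of rank one, and it has a normalized generator $z$.
\item[(2)] The quotient $Y=M/K^+M$ is free of rank one over $1\otimes K$. Let $\xi$ be a generator, and let $[z]\in Y$ be the class of $z$.
\item[(3)] For any such $z$ and $\xi$, the algebra $K$ is a quasi-Hopf algebra with counit $\pd{\e}$. Its comultiplication, associator, antipode and element $\pd{\alpha}$ are uniquely determined by
\begin{align*}
\widehat kz&=z\cdot\pd{\Delta}(k), & z'&=z''\cdot\pd{\phi},\\
\xi\cdot(k\otimes1)&=\xi\cdot(1\otimes\pd{S}(k)), & [z]&=\xi\cdot(1\otimes\pd{\alpha}).
\end{align*}
The element $\pd{\beta}$ is the unique solution of the linear equations
$$k_{(1)}\pd{\beta}\pd{S}(k_{(2)})=\pd{\e}(k)\pd{\beta}\quad(k\in K),\qquad\pd{\phi}^1\pd{\beta}\pd{S}(\pd{\phi}^2)\pd{\alpha}\pd{\phi}^3=e.$$
\item[(4)] $F:\D\to\Rep(K)$ is a tensor equivalence.
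\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:structure}}

Let a subscript $\bar\k$ denote extension of scalars to an algebraic closure. By Lemma \ref{lem:simple}(2), everything above applies to $H_{\bar\k}$ and $A_{\bar\k}$. The resulting algebra and modules are $K_{\bar\k}$, $M_{\bar\k}$ and $Y_{\bar\k}$.

\begin{lemma}\label{lem:free}
Let $N$ be a right module over an algebra $\Lambda$. Suppose that $\dim N=\dim\Lambda$, and that $\dim(N_{\bar\k}\otimes_{\Lambda_{\bar\k}}U)=\dim U$ for all simple $\Lambda_{\bar\k}$-modules $U$. Then $N\cong\Lambda$.
\end{lemma}

\begin{proof}
The modules $N_{\bar\k}$ and $\Lambda_{\bar\k}$ are isomorphic modulo their radicals. So $\Lambda_{\bar\k}$ surjects onto $N_{\bar\k}$, and the surjection is bijective by dimensions. The Noether--Deuring theorem gives $N\cong\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
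\textbf{Step 1: The generator $z$.}
Elements $u'\in F(G')$ and $u\in F(G)$ are morphisms $Q\to G'$ and $Q\to G$. They induce a morphism $Q\circ Q\to G\circ G'$, and hence a map $M\to F(G\circ G')$. We obtain a natural $K$-linear map
\begin{equation}\label{eqn:EW}
M\otimes_{K\otimes K}\big(F(G')\otimes F(G)\big)\to F(G\circ G').
\end{equation}
It is bijective for $G=G'=Q$, and both sides are right exact in each variable. So it is always bijective.

The right side has dimension $\rk G'\cdot\rk G=\dim F(G')\cdot\dim F(G)$, and the same is true over $\bar\k$. The simple modules of $K_{\bar\k}\otimes K_{\bar\k}$ are tensor products of simple modules, and $\dim M=(\dim K)^2$. Hence $M$ is free of rank one by Lemma \ref{lem:free}. For a generator $z$, the map (\ref{eqn:EW}) gives natural linear bijections
$$J:F(G')\otimes F(G)\to F(G\circ G'),\qquad u'\otimes u\mapsto\big((p\mapsto p\ast u')_\ast z\big)\ast u.$$

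By naturality $J(v_0\otimes u)=lu$ and $J(u\otimes v_0)=l'u$, where $l=(p\mapsto p\ast v_0)_\ast z$ and $l'=z\ast v_0$. These are units of $K$. Taking $u=v_0$ shows that $\pd{\e}(l)=\pd{\e}(l')=:c$. Then $c\,z\cdot(l'^{-1}\otimes l^{-1})$ is a normalized generator. This proves (1). From now on $z$ is normalized.

\textbf{Step 2: The quasi-bialgebra.}
Since $M$ is a bimodule, the equation $\widehat kz=z\cdot\pd{\Delta}(k)$ defines an algebra map $\pd{\Delta}$. The maps $J$ are $K$-linear when $K$ acts on the source through $\pd{\Delta}$.

The maps $J(J\otimes\id)$ and $J(\id\otimes J)$ are natural bijections
$$F(G'')\otimes F(G')\otimes F(G)\to F(G\circ G'\circ G'').$$
When all three objects are $Q$, they are isomorphisms $K^{\otimes3}\to M'$ of right modules. They send the unit element to $J(z\otimes e)=z'$ and $J(e\otimes z)=z''$ respectively. So there is a unique $\pd{\phi}$ with $z'=z''\cdot\pd{\phi}$, and it is invertible. By naturality, $J(\id\otimes J)\pd{\phi}=J(J\otimes\id)$ for all objects.

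Thus $F$ and $J$ transport the strict monoidal structure of $\D$ to $\Rep(K)$. The tensor product is given by $\pd{\Delta}$, the associativity constraint by $\pd{\phi}$, and the unit object by $\pd{\e}$. The unit constraints are trivial because $z$ is normalized. The axioms of a monoidal category for these data are the axioms of a quasi-bialgebra. So $K$ is a quasi-bialgebra and $F$ is a monoidal equivalence.

\textbf{Step 3: The antipode.}
By Proposition \ref{prop:rank}(3), each $K$-module $U$ has a left dual $U^\vee$ of the same dimension. Since $U'\otimes U\cong M\otimes_{K\otimes K}(U'\otimes U)$ as $K$-modules,
$$\Hom_K(U',U^\vee)\cong\Hom_K(U'\otimes U,\k)\cong\big(Y\otimes_{K\otimes K}(U'\otimes U)\big)^\ast.$$
Taking $U'=K$ gives $U^\vee\cong(Y\otimes_{1\otimes K}U)^\ast$, naturally in $U$. Here $K$ acts through the right action of $K\otimes1$ on $Y$, and the evaluation is $\varphi\otimes u\mapsto\varphi([z]\otimes u)$. Hence $\dim(Y\otimes_{1\otimes K}U)=\dim U$, and the same is true over $\bar\k$. Lemma \ref{lem:free} now proves (2).

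The generator $\xi$ identifies $Y\otimes_{1\otimes K}U$ with $U$. The stated equations define an anti-homomorphism $\pd{S}$ and an element $\pd{\alpha}$. We find that $U^\vee=U^\ast$, with $(k\varphi)(u)=\varphi(\pd{S}(k)u)$ and evaluation $\varphi\otimes u\mapsto\varphi(\pd{\alpha}u)$.

The coevaluations $\k\to U\otimes U^\ast=\End_\k(U)$ form a natural endomorphism of the forgetful functor. So they are given by an element $\pd{\beta}\in K$. The $K$-linearity of the evaluation and coevaluation, and the two duality identities, are the four axioms of an antipode. A morphism $\k\to U\otimes U^\vee$ is determined by the first duality identity, which gives the uniqueness of $\pd{\beta}$. Finally, by rigidity every module is a left dual. So $\ker\pd{S}$ kills every module, and $\pd{S}$ is bijective.
\end{proof}

\begin{remark}\label{rmk:gauge}\upshape
The normalized generators are the elements $z\cdot\Theta$, where $\Theta$ is a unit of $K\otimes K$ with $(\pd{\e}\otimes\id)\Theta=(\id\otimes\pd{\e})\Theta=e$. Replacing $z$ by $z\cdot\Theta$ replaces $J$ by $J\Theta$. This twists $K$ by the gauge transformation $\Theta^{-1}=\bar\Theta^1\otimes\bar\Theta^2$. The map $\pd{S}$ is unchanged, and the distinguished elements become
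\begin{equation}\label{eqn:twist}
\pd{\alpha}_\Theta=\pd{S}(\Theta^1)\pd{\alpha}\Theta^2,\qquad\pd{\beta}_\Theta=\bar\Theta^1\pd{\beta}\pd{S}(\bar\Theta^2).
\end{equation}
\end{remark}

\subsection{Proof of Theorem \ref{thm:1}}

Theorem \ref{thm:structure} gives (2) and the implication (b)$\Rightarrow$(a).

For (a)$\Rightarrow$(c), let $F'$ be a tensor equivalence from $\D$ to the representation category of a quasi-Hopf algebra. The functions $\dim F'(-)$ and $\rk$ are additive, multiplicative, and positive on the finitely many simple objects. So their ratio is bounded above and bounded away from $0$. Applying this to the powers of an object shows that the two functions are equal. Since $F'(G)$ is a module over $\End(G)$, we obtain:
\begin{equation}\label{eqn:obstruction}
\text{if (a) holds and $D\subseteq\End(G)$ is a division algebra, then }\dim D\mid\rk G.
\end{equation}
In particular (c) holds.

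For (c)$\Rightarrow$(b), write $E/\rad E=\prod_iM_{n_i}(D_i)$ with division algebras $D_i$. The corresponding simple objects $G_i\in\D$ satisfy
$$d\rk G_i=\dim G_i(V)=n_i\dim D_i,\qquad\dim\End(G_i)=\dim D_i.$$
So (c) says that $d$ divides every $n_i$. The $n_i$ are the multiplicities of the indecomposable projective modules in $E$. Hence $E\cong N^d$ as a left module for some $N$, and $E$ is a $d\times d$ matrix algebra.

For (3), note that $\End(G_i)$ acts on $G_i(W)$. So $\dim\End(G_i)$ divides $\rk G_i\cdot\dim W$ for every $W$, and this gives (c) when the greatest common divisor is $1$. For a coideal subalgebra, use Proposition \ref{prop:coideal} and take $V=\k$. \qed

\section{Fields over which the reconstruction is always possible}\label{sec:4}

\subsection{An obstruction from equivariant vector bundles}

Let $\Gamma$ be a finite group scheme acting on a finite scheme $\Omega=\operatorname{Spec}O$. Let $H=\mathcal O(\Gamma)^\ast$, which is cocommutative. Put $A=O\#H$, with $\lambda(o\#h)=h_{(1)}\otimes(o\#h_{(2)})$ and $\Psi=1$. The $A$-modules are the $\Gamma$-equivariant $O$-modules.

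\begin{lemma}\label{lem:bundle}
Suppose that $\Omega_{\bar\k}$ is a quotient group of $\Gamma_{\bar\k}$ with the translation action. Then $A$ is central simple. Suppose further that $U\neq0$ is a representation of $\Gamma$, and that $(O\otimes\End_\k U)^\Gamma$ contains a division algebra $D$ with $\dim D>\dim U$. Then the conditions of Theorem \ref{thm:1}(1) fail.
\end{lemma}

\begin{proof}
By the fundamental theorem of Hopf modules, a costable ideal of $A$ is $I\#H$ for a $\Gamma$-stable ideal $I\subseteq O$. The central coinvariant elements of $A$ form $O^\Gamma$. By the assumption on $\Omega$, the ideal $I$ is $0$ or $O$, and $O^\Gamma=\k$.

The functor $G(W)=W\otimes U$, with $O$ acting on $W$ and $\Gamma$ acting diagonally, is an object of $\D$ of rank $\dim U$. As $O$ is commutative, $(O\otimes\End_\k U)^\Gamma$ acts on $G$ by endomorphisms of module functors. Now apply (\ref{eqn:obstruction}).
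\end{proof}

\begin{example}\upshape
Let $\k=\mathbb R$ and $\Gamma=\mathbb Z/4$. Let a generator act on $O=\mathbb C$ by conjugation, and on $U=\mathbb R^2$ by a rotation through a right angle. Then $(O\otimes\End U)^\Gamma\subset M_2(\mathbb C)$ is the quaternion algebra, of dimension $4>2$. So $\Rep(\mathbb R[\mathbb Z/4])$ has a dual tensor category, with respect to a central simple comodule algebra, which comes from no real quasi-Hopf algebra.
\end{example}

\subsection{Proof of Theorem \ref{thm:2}}

The implication (1)$\Rightarrow$(2) is trivial.

For (3)$\Rightarrow$(1), we have $E/\rad E=\prod_iM_{n_i}(L_i)$ with fields $L_i$. An embedding $L_i\to\bar\k$ gives an $E_{\bar\k}$-module of dimension $n_i$. By Proposition \ref{prop:E}(3) and Proposition \ref{prop:rank}(3) over $\bar\k$, every $E_{\bar\k}$-module has dimension divisible by $d$. So $d\mid n_i$ for all $i$, and $E$ is a $d\times d$ matrix algebra as before.

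It remains to show that (2) fails when (3) fails.

\textbf{Step 1: A cyclic division algebra.}
We use \cite[Chapter II, \S3.1, Proposition 5]{Ser97}. It states that all algebraic extensions of $\k$ have trivial Brauer group if and only if the norm $L_1^\times\to L_0^\times$ is onto for every finite Galois extension $L_1/L_0$ with $L_0$ finite separable over $\k$. So some such norm is not onto.

For a prime $\ell$, let $L_\ell$ be the fixed field of a Sylow $\ell$-subgroup of $\operatorname{Gal}(L_1/L_0)$. If the norm from $L_1$ to $L_\ell$ is onto, then every $[L_\ell:L_0]$-th power in $L_0^\times$ is a norm from $L_1$. These degrees have greatest common divisor $1$, so the norm from $L_1$ to $L_\ell$ fails to be onto for some $\ell$. Now $L_1/L_\ell$ is a tower of cyclic extensions of degree $\ell$.

Hence there are a finite separable extension $L/\k$, a cyclic extension $L'/L$ of prime degree $\ell$ with Galois generator $\sigma$, and an element $b\in L^\times$ which is not a norm from $L'$. The cyclic algebra
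$$D=\bigoplus_{i=0}^{\ell-1}L'j^i,\qquad jx=\sigma(x)j,\quad j^\ell=b,$$
is non-split of prime degree. So it is a division algebra, of dimension $\ell^2[L:\k]$ over $\k$.

\textbf{Step 2: A finite orbit of representations of $D$.}
Index the basis of $L^\ell$ by $i\in\mathbb Z/\ell$, and let $\Pi$ send the $i$-th basis vector to the $(i-1)$-th. Let $\Gamma_0=(\mu_\ell\times\mu_\ell)\rtimes\mathbb Z/\ell$ be the finite subgroup scheme of $GL_{\ell,L}$ generated by $\Pi$ and the matrices $\diag(c\,\theta^i)_i$ with $c,\theta\in\mu_\ell$.

Let $\Omega_0=\operatorname{Spec}L'[y]/(y^\ell-b)$. Its points in a commutative $L$-algebra $R$ are the pairs $(\tau,y)$, where $\tau:L'\to R$ is an $L$-algebra map and $y^\ell=b$. Such a pair defines an $L$-algebra map
$$D\to M_\ell(R),\qquad x\mapsto\diag(\tau\sigma^i(x))_i,\quad j\mapsto y\Pi.$$
Conjugation by $\Pi$ replaces $(\tau,y)$ by $(\tau\sigma,y)$. Conjugation by $\diag(c\,\theta^i)_i$ replaces it by $(\tau,\theta^{-1}y)$. Thus $\Gamma_0$ acts on $\Omega_0$, and $\Omega_0$ is a torsor under the quotient $\mu_\ell\times\mathbb Z/\ell$. This holds also when $\ell=\operatorname{char}\k$.

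\textbf{Step 3: Descent to $\k$.}
Let $\Gamma$ and $\Omega=\operatorname{Spec}O$ be the Weil restrictions of $\Gamma_0$ and $\Omega_0$ from $L$ to $\k$. Since $L/\k$ is separable, over $\bar\k$ they become products of $[L:\k]$ conjugates of $\Gamma_0$ and $\Omega_0$. So they are finite and satisfy the first assumption of Lemma \ref{lem:bundle}.

The group $\Gamma$ acts on the $\k$-vector space $U=L^\ell$. By Step 2, each element of $D$ gives a $\Gamma$-equivariant morphism $\Omega\to\End_\k U$. These morphisms define an algebra map $D\to(O\otimes\End_\k U)^\Gamma$. Since $\dim D=\ell^2[L:\k]>\ell[L:\k]=\dim U$, Lemma \ref{lem:bundle} shows that (2) fails. \qed

\section{Antipodes of partial duals, and Li's conjecture}\label{sec:5}

Let $H$ be a Hopf algebra with antipode $S$, and let $B\subseteq H$ be a left coideal subalgebra. Write $\pi:H\to C=H/B^+H$ for the quotient map, and regard $C^\ast$ as a subalgebra of $H^\ast$. Let $\{x_j\}$ and $\{f_j\}$ be dual bases of $C$ and $C^\ast$.

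We take $V=\k$, so that $K=C^\ast\#B$ with $bf=(b_{(1)}\hit f)b_{(2)}$. We regard $C^\ast$ and $B$ as subalgebras of $K$.

\subsection{Partial duals as a special case}

By \cite[Definition 2.6, Remark 2.7 and Corollary 2.11]{Li23}, {\pams}s $(\zeta,\gamma^\ast)$ exist. They correspond bijectively to the convolution invertible left $B$-module maps $\zeta:H\to B$ with $\zeta(1)=1$ and $\e\zeta=\e$. The map $\gamma:C\to H$ is determined by $\zeta(h_{(1)})\gamma\pi(h_{(2)})=h$.

\begin{proposition}\label{prop:Li}
The element $z=\zeta\#1$ is a normalized generator of $M=\Hom_B(H,K)\#B$. The resulting quasi-bialgebra is the left partial dual determined by $(\zeta,\gamma^\ast)$.
\end{proposition}

\begin{proof}
For any $B$-module $W$ and $\eta\in\Hom_B(H,W)$ we have $\eta(h)=\zeta(h_{(1)})\,\eta\gamma\pi(h_{(2)})$. Therefore
\begin{equation}\label{eqn:expand}
\eta\#b=\sum_j\big(\zeta(-)\,\eta\gamma(x_j)\,\#1\big)(f_j\#b).
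\end{equation}
For $W=K$ this reads $\eta\#b=z\cdot\sum_j\eta\gamma(x_j)\otimes f_jb$. So $z$ is a generator, and it is normalized because $\e\zeta=\e$ and $\zeta(1)=1$. From the definitions,
\begin{equation}\label{eqn:leftaction}
\widehat b(\eta\#1)=(b_{(1)}\hit\eta)\#b_{(2)},\qquad\widehat f(\eta\#1)=\big(h\mapsto(h_{(1)}\hit f)\eta(h_{(2)})\big)\#1,
\end{equation}
and $z''=\big(h\mapsto(h_{(1)}\hit\zeta)\#\zeta(h_{(2)})\big)\#1$. Apply (\ref{eqn:expand}) to $\widehat bz$ and $\widehat fz$. Apply it also to $z''$, first with $W=M$ and then with $W=K$. We obtain
\begin{align*}
\pd{\Delta}(b)&=\textstyle\sum_j\zeta\big(\gamma(x_j)b_{(1)}\big)\otimes f_jb_{(2)},\\
\pd{\Delta}(f)&=\textstyle\sum_j\big(\gamma(x_j)_{(1)}\hit f\big)\zeta\big(\gamma(x_j)_{(2)}\big)\otimes f_j,\\
\pd{\phi}^{-1}&=\textstyle\sum_{i,j}\zeta\big(\gamma(x_i)\gamma(x_j)_{(1)}\big)\otimes f_i\,\zeta\big(\gamma(x_j)_{(2)}\big)\otimes f_j,
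\end{align*}
and $\pd{\e}(fb)=f(1)\e(b)$. These are the formulas of \cite[Theorem 3.1 and Remark 3.4]{Li23}.
\end{proof}

We will use two further results of \cite{Li23}. Bars denote convolution inverses.
\begin{itemize}
\item[(L1)] (Theorem 3.1(4) and Remark 3.4(4).) Every antipode of $K$ satisfies
$$\pd{\beta}\pd{S}(b)\pd{\alpha}=\sum_i\bar\zeta\big(\bar\gamma(x_i)b\big)f_i\qquad(b\in B).$$
The element $\pd{\upsilon}$ is the value for $b=1$, so $\pd{\upsilon}=\pd{\beta}\pd{\alpha}$.
\item[(L2)] (Proposition 5.1.) The quasi-bialgebra $K^{\mathrm{op\,cop}}$ is a left partial dual of $H^{\ast\,\mathrm{op\,cop}}$, in which the roles of the subalgebras $B$ and $C^\ast$ are exchanged.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:3}(1): the antipode}

Let $Z=\Hom_B(H,B)$. For $\eta\in Z$, $f\in C^\ast$ and $b\in B$, define
\begin{align*}
(\eta\cdot f)(h)&=\eta(h_{(1)})f(h_{(2)}), & (\eta\cdot b)(h)&=\eta(hS^{-1}(b)),\\
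(\eta\diamond f)(h)&=f\big(S(h_{(1)})\eta(h_{(2)})_{(1)}\big)\,\eta(h_{(2)})_{(2)}, & (\eta\diamond b)(h)&=\eta(h)b.
\end{align*}

\begin{proposition}\label{prop:antipode}
These formulas define two commuting right $K$-actions on $Z$, and $Z$ is free of rank one for the action $\cdot\,$. For any generator $\xi$ of this module, an antipode of the left partial dual is given by
\begin{equation}\label{eqn:Liantipode}
\xi\cdot\pd{S}(k)=\xi\diamond k,\qquad\xi\cdot\pd{\alpha}=\zeta,\qquad\pd{\beta}=\sum_{i,j}\bar\zeta\big(\bar\gamma(x_i)\,\xi\gamma(x_j)\big)f_if_j .
\end{equation}
Moreover, every antipode of $K$ satisfies $\pd{S}(B)\pd{\alpha}C^\ast=K=B\pd{\beta}\pd{S}(C^\ast)$.
\end{proposition}

\begin{proof}
Consider the map $Z\to Y$, $\eta\mapsto[\eta\#1]$. We claim that it carries $\cdot\,k$ to the action of $1\otimes k$, and $\diamond\,k$ to the action of $k\otimes1$, for $k=f$ and $k=b$. This is immediate for $\cdot f$ and $\diamond\,b$. By (\ref{eqn:leftaction}),
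$$\eta\#b=\widehat{b_{(2)}}\big((S^{-1}(b_{(1)})\hit\eta)\#1\big)\equiv(S^{-1}(b)\hit\eta)\#1\pmod{K^+M},$$
which is the claim for $\cdot\,b$.

For $\diamond f$, the map $h\mapsto\big(S(h_{(1)})\eta(h_{(2)})_{(1)}\hit f\big)\otimes\eta(h_{(2)})_{(2)}$ is $B$-linear, with $B$ acting on the second factor. So it is an element $\sum_ig_i\otimes\eta_i\in C^\ast\otimes Z$. Using (\ref{eqn:leftaction}) and the identity $\eta(h)f=(\eta(h)_{(1)}\hit f)\eta(h)_{(2)}$ in $K$, we get
$$(\eta\#1)\cdot(f\otimes1)=\sum_i\widehat{g_i}(\eta_i\#1)\equiv\sum_ig_i(1)\,\eta_i\#1=(\eta\diamond f)\#1\pmod{K^+M}.$$
This proves the claim.

Hence the image of $Z$ is a $K\otimes K$-submodule containing the generator $[z]$ of $Y$. Also $\dim Z=\dim H=\dim Y$, by Proposition \ref{prop:rank}(2) and Theorem \ref{thm:structure}(2). So $Z\cong Y$. The first assertions, and the formulas for $\pd{S}$ and $\pd{\alpha}$, now follow from Theorem \ref{thm:structure}.

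As in (\ref{eqn:expand}), each $\eta\in Z$ satisfies
$$\eta=\sum_j\big(\zeta\diamond\eta\gamma(x_j)\big)\cdot f_j=\xi\cdot\sum_j\pd{S}\big(\eta\gamma(x_j)\big)\pd{\alpha}f_j.$$
So $\pd{S}(B)\pd{\alpha}C^\ast=K$. Taking $\eta=\xi$ gives $\sum_j\pd{S}(\xi\gamma(x_j))\pd{\alpha}f_j=1$. Multiplying on the left by $\pd{\beta}$ and using (L1) gives the formula for $\pd{\beta}$.

Any other antipode is $(u\pd{S}(-)u^{-1},u\pd{\alpha},\pd{\beta}u^{-1})$ for a unit $u$ \cite[Proposition 1.1]{Dri89}. So $\pd{S}(B)\pd{\alpha}C^\ast=K$ holds for every antipode. By (L2) we may apply this to $K^{\mathrm{op\,cop}}$ with its antipode $(\pd{S},\pd{\beta},\pd{\alpha})$. This gives $B\pd{\beta}\pd{S}(C^\ast)=K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}(2): the counterexample}

Let $S_3=\la c,s\mid c^3=s^2=1,\ scs=c^{-1}\ra$ and $L=\{1,s\}$. Put $H=\k S_3$ and $B=\k L$. Then $C$ has as basis the right cosets $L$, $Lc$, $Lcs$. Let $p_L,p_{Lc},p_{Lcs}$ be the dual basis. Define
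$$\zeta(lg)=l,\qquad\gamma(Lg)=g\qquad(l\in L,\ g\in\{1,c,cs\}).$$
This is a \pams, with $\bar\zeta(lg)=l^{-1}$ and $\bar\gamma(Lg)=g^{-1}$.

We have $c^{-1}=s\cdot cs$ and $(cs)^{-1}=cs$. Also $s\,p_{Lc}=p_{Lcs}\,s$ in $K$. Hence (L1) gives
$$\pd{\upsilon}=p_L+s\,p_{Lc}+p_{Lcs}=p_L+p_{Lcs}(1+s).$$
Therefore $p_{Lc}\,\pd{\upsilon}=0$, and $\pd{\upsilon}$ is not invertible. \qed

\subsection{Making the distinguished elements invertible}

\begin{lemma}\label{lem:generic}
Let $K$ be any quasi-Hopf algebra of dimension $n$, with subalgebras $K_1$ and $K_2$. Put $\Lambda=K_1\otimes K_2$ and $m=\dim\Lambda$.
\begin{itemize}
\item[(1)] Suppose that the elements (\ref{eqn:twist}) are invertible for some unit $\Theta\in\Lambda$. Then this is also so for a unit $\Theta\in\Lambda$ with $(\pd{\e}\otimes\id)\Theta=(\id\otimes\pd{\e})\Theta=1$.
\item[(2)] Such a unit exists if $\pd{S}(K_1)\pd{\alpha}K_2=K=K_1\pd{\beta}\pd{S}(K_2)$ and $|\k|>m(n+1)$.
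\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $l_1=(\id\otimes\pd{\e})\Theta$, $l_2=(\pd{\e}\otimes\id)\Theta$ and $c=(\pd{\e}\otimes\pd{\e})\Theta$. Replace $\Theta$ by $c\,\Theta(l_1^{-1}\otimes l_2^{-1})$. The elements (\ref{eqn:twist}) become $c\,\pd{S}(l_1^{-1})\pd{\alpha}_\Theta l_2^{-1}$ and $c^{-1}l_1\pd{\beta}_\Theta\pd{S}(l_2)$, which are still invertible.

(2) Let $N_\Lambda$ and $N_K$ denote the determinants of left multiplication. The map $\Theta\mapsto\Theta'=N_\Lambda(\Theta)\Theta^{-1}$ extends to a polynomial map on $\Lambda$ of degree $m-1$. Consider the polynomial
$$N_\Lambda(\Theta)\cdot N_K\big(\pd{S}(\Theta^1)\pd{\alpha}\Theta^2\big)\cdot N_K\big(\Theta'^1\pd{\beta}\pd{S}(\Theta'^2)\big).$$
The first factor is non-zero, and the second is non-zero by assumption. So is the third, because over $\bar\k$ the map $\Theta\mapsto\Theta^{-1}$ permutes the dense set of units. The total degree is $m+n+n(m-1)=m(n+1)<|\k|$. So the polynomial is non-zero at some point of $\Lambda$.
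\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(3)]
Start with any {\pams} $(\zeta,\gamma^\ast)$. By Proposition \ref{prop:antipode}, Lemma \ref{lem:generic} applies to $\Lambda=B\otimes C^\ast$, for which $m=n$. Let $\Theta$ be the resulting normalized unit, regarded as a convolution invertible map $C\to B$.

Then $z\cdot\Theta=\zeta_\Theta\#1$, where $\zeta_\Theta$ is the convolution product of $\zeta$ and $\Theta\pi$. This map is $B$-linear and convolution invertible, and it preserves the unit and counit. So it defines a \pams. By Proposition \ref{prop:Li}, Remark \ref{rmk:gauge} and (L1), the element $\pd{\upsilon}$ of this system is $\pd{\beta}_\Theta\pd{\alpha}_\Theta$, which is invertible.
\end{proof}

By Remark \ref{rmk:gauge}, the last assertion of Theorem \ref{thm:3} is a consequence of the following result.

\begin{proposition}
Every finite-dimensional quasi-Hopf algebra $K$, over any field, has a gauge transformation which makes $\pd{\alpha}$ and $\pd{\beta}$ invertible.
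\end{proposition}

\begin{proof}
The antipode axioms give $K\pd{\alpha}K=K=K\pd{\beta}K$. If $\k$ is infinite, apply Lemma \ref{lem:generic} with $K_1=K_2=K$.

Let $\k$ be finite, and put $K_0=K/\rad K$. Then $\Lambda_0=K_0\otimes K_0$ is a product of matrix algebras over fields. Its units lift to $K\otimes K$. By Lemma \ref{lem:generic}(1), it suffices to find a unit $\Theta\in\Lambda_0$ which makes the images of the elements (\ref{eqn:twist}) in $K_0$ invertible.

The formulas $a\cdot(x\otimes y)=\pd{S}(x)ay$ and $(x\otimes y)\cdot b=xb\pd{S}(y)$ make $K_0$ a right and a left $\Lambda_0$-module. For each of the two structures, the blocks of $K_0$ are pairwise non-isomorphic simple submodules. Both $\pd{\alpha}$ and $\pd{\beta}$ have a non-zero component in every block.

We choose $\Theta$ separately in each simple factor $\End_L(N)$ of $\Lambda_0$, where $L$ is a field. This factor acts non-trivially on at most one block for each structure. If it does so for at most one of the two structures, we use the transitivity of $GL(N)$ on non-zero vectors or covectors.

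Otherwise the two blocks are identified with $N^\ast$ and $N$. Each is a matrix algebra $M_r(L)$, with $L$ acting as its center. If $r=1$, non-zero elements are invertible and there is nothing to do. Let $r\ge2$. The group $GL(N)$ acts transitively on the pairs $(a,b)\in N^\ast\times N$ of non-zero elements with a given value $c=a(b)$. So it suffices to find, for each $c\in L$, such a pair consisting of invertible matrices.

Take $a$ to be the identity matrix. Then $a(b)=\operatorname{tr}(wb)$ for some matrix $w\neq0$. After multiplying $b$ on both sides by fixed invertible matrices, we may assume that $w=\diag(1,\dots,1,0,\dots,0)$. Now let $b$ be the permutation matrix of an $r$-cycle, with its $(1,1)$-entry replaced by $c$. Then $\det b=\pm1$ and $\operatorname{tr}(wb)=c$.
\end{proof}

\end{document}
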